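# An elementary proof of the Chen–Gu conjecture on Boros–Moll coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d_i(m)$ be the coefficients of the Boros–Moll polynomial of degree $m$. Chen and Gu conjectured that the ratios $d_{i-1}(m)d_{i+1}(m)/d_i(m)^2$ form a log-concave sequence. Gu, Liu and Xie recently proved strict log-concavity for all $m\ge4$ by estimating the fourth logarithmic derivative of an integral interpolation. We give a short proof of their theorem directly from the finite sum that defines $d_i(m)$. It uses Vandermonde's identity, the Cauchy–Schwarz inequality and the quadratic invariant of a binary quartic. The same lemma gives a short proof of their theorem on the ratios $d_i(m)/d_{i-1}(m)$, which was conjectured by Zhao.

## 1. Introduction

The Boros–Moll polynomials $P_m(t)=\sum_{i=0}^m d_i(m)t^i$ arise in the evaluation of a quartic integral [2]. Their coefficients are

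$$
d_i(m)=4^{-m}\sum_{k=i}^{m}2^k\binom{2m-2k}{m-k}\binom{m+k}{k}\binom{k}{i}. \tag{1}
$$

Throughout, $m$ is fixed. We write $d_i=d_i(m)$ and

$$
u_i=\frac{d_{i-1}d_{i+1}}{d_i^2}\qquad(1\le i\le m-1).
$$

Our purpose is to give a simple proof of the following result.

**Theorem 1** (Gu, Liu and Xie [6, Theorem 1.1]). *For every $m\ge4$,*

$$
u_i^2>u_{i-1}u_{i+1}\qquad(2\le i\le m-2).
$$

**Previous work.** Chen and Gu [4] proved that $d_i/\binom mi$ is log-convex in $i$. They conjectured that $(u_i)_{2\le i\le m-2}$ is log-concave [4, Conjecture 4.3]. Aravinda [1] proved the conjecture for all sufficiently large $m$, by an asymptotic analysis of a nonlinear recurrence in several ranges of $i$.

To our knowledge, the only proof for all $m$ is that of Gu, Liu and Xie [6]. It starts from an integral representation of $d_i$ obtained in [7, 8] and extends $i$ to a real variable. The fourth derivative of $\log d_i$ then becomes a fourth cumulant minus two polygamma values. The cumulant is compared with a fourth moment by an optimization in two variables. That moment is bounded in two ways, by integration by parts and by comparison with a beta distribution. Finally, the two bounds are compared with a polygamma estimate on two separate intervals.

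**What is new.** Our contribution is the proof, which occupies Sections 2 and 3. It assumes nothing about $d_i$ except (1). It needs no integrals, derivatives, special functions or machine computation, and it treats all pairs $(m,i)$ at once. It gives the explicit inequality

$$
\frac{u_i^2}{u_{i-1}u_{i+1}}\ \ge\ \frac{(1+\gamma_i)(1+\gamma_{m-i})}{1+\varepsilon_i}\ >\ 1
\qquad(2\le i\le m-2), \tag{2}
$$

where

$$
\gamma_i=\frac{2i+1}{(i-1)(i+1)^3},\qquad
\varepsilon_i=\frac{105}{(2i+1)(2i+2)(2i+3)(2i+4)}.
$$

It also applies to a larger class of polynomials, described at the end of Section 3.

The idea is to estimate the ordinary differences of $d_i/\binom mi$ instead of its logarithmic differences. Up to sign, the ordinary differences are finite sums of positive terms. One quadratic identity converts a bound on the ordinary fourth difference into a bound on the logarithmic one.

Section 4, which is not needed for Theorem 1, reproves the other fixed-degree theorem of [6] from the same lemma. We do not treat the results of [6] in which $m$ varies or the index is real.

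**Sources of the ideas.** Splitting off the factor $\binom mi$ follows [4] and [6]. Part (b) of our lemma is the standard argument that the binomial transform preserves log-convexity, a special case of a theorem of Davenport and Pólya [5]. Part (c) is a discrete counterpart of the integration by parts in [6, Section 3.1]. The quadratic invariant is classical, and its use in inequalities for combinatorial sequences was proposed by Chen [3]. Everything we need is proved below.

## 2. The differences of the normalized coefficients

Put $e_i=d_i/\binom mi$. Substitute $k=m-j$ in (1) and use $\binom mj\binom{m-j}{i}=\binom mi\binom{m-i}{j}$. This gives

$$
e_i=\sum_{j=0}^{m-i}\binom{m-i}{j}c_j,\qquad
c_j=\frac{(2j)!\,(2m-j)!}{2^{m+j}\,j!\,(m!)^2}\quad(0\le j\le m). \tag{3}
$$

The numbers $c_j$ are positive, and

$$
\frac{c_{j+1}}{c_j}=\frac{2j+1}{2m-j}\qquad(0\le j<m). \tag{4}
$$

**Lemma.** *Fix an integer $p$ with $0\le p\le m$. Let $n=m-p$, and define the positive numbers*

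$$
x_k=\sum_{j=0}^{n}\binom nj c_{j+k}\qquad(0\le k\le p).
$$

*Then:*

(a) $\displaystyle e_{p-r}=\sum_{k=0}^r\binom rk x_k$ *for* $0\le r\le p$;

(b) $x_k^2\le x_{k-1}x_{k+1}$ *for* $0<k<p$;

(c) $\displaystyle \frac{2k+1}{m+p-k}\le\frac{x_{k+1}}{x_k}\le\frac{2k+1}{2p-k}$ *for* $0\le k<p$.

*Proof.* (a) By Vandermonde's identity, the coefficient of $c_s$ on the right is $\sum_k\binom rk\binom n{s-k}=\binom{n+r}{s}$. This agrees with (3).

(b) The ratio (4) increases with $j$, so $c_s^2\le c_{s-1}c_{s+1}$ for $0<s<m$. By the Cauchy–Schwarz inequality,

$$
x_k\le\sum_{j=0}^n\binom nj\sqrt{c_{j+k-1}\,c_{j+k+1}}\le\sqrt{x_{k-1}x_{k+1}}.
$$

(c) In the following computation, apply (4) to the first sum. In the second sum, shift the index and use $(j+1)\binom n{j+1}=(n-j)\binom nj$:

$$
\begin{aligned}
(2k+1)x_k
&=\sum_{j=0}^n(2j+2k+1)\binom nj c_{j+k}-2\sum_{j=0}^n j\binom nj c_{j+k}\\
&=\sum_{j=0}^n(2m-j-k)\binom nj c_{j+k+1}-2\sum_{j=0}^n(n-j)\binom nj c_{j+k+1}\\
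&=\sum_{j=0}^n(2p-k+j)\binom nj c_{j+k+1}.
\end{aligned} \tag{5}
$$

Since $0\le j\le m-p$, the last sum lies between $(2p-k)x_{k+1}$ and $(m+p-k)x_{k+1}$. ∎

## 3. Proof of Theorem 1

For $1\le i\le m-1$, put $w_i=e_{i-1}e_{i+1}/e_i^2$. Parts (a) and (b) of the lemma, with $p=i+1$, give

$$
e_{i+1}e_{i-1}-e_i^2=x_0(x_0+2x_1+x_2)-(x_0+x_1)^2=x_0x_2-x_1^2\ge0.
$$

Hence $w_i\ge1$.

**Step 1: the normalized coefficients.** Let $2\le i\le m-2$, and now take $p=i+2$ in the lemma. By (a),

$$
\begin{aligned}
e_{i+2}&=x_0,\\
e_{i+1}&=x_0+x_1,\\
e_{i}&=x_0+2x_1+x_2,\\
e_{i-1}&=x_0+3x_1+3x_2+x_3,\\
e_{i-2}&=x_0+4x_1+6x_2+4x_3+x_4.
\end{aligned}
$$

Multiplying out gives

$$
e_{i+2}e_{i-2}-4e_{i+1}e_{i-1}+3e_i^2=x_0x_4-4x_1x_3+3x_2^2. \tag{6}
$$

(This identity says that the quadratic invariant of a binary quartic is unchanged by translation.) By (b), the right side of (6) is at most $x_0x_4$. Multiplying the upper bounds in (c) for $k=0,1,2,3$ gives $x_4\le\varepsilon_i x_0$. Since $x_0\le e_i$, the right side of (6) is therefore at most $\varepsilon_i e_i^2$.

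Divide (6) by $e_i^2$ and use $e_{i+2}e_{i-2}/e_i^2=w_{i-1}w_i^2w_{i+1}$. We obtain

$$
w_{i-1}w_i^2w_{i+1}\ \le\ 4w_i-3+\varepsilon_i\ \le\ w_i^4+\varepsilon_i .
$$

The last step is Bernoulli's inequality $w_i^4\ge1+4(w_i-1)$. Dividing by $w_i^4\ge1$ gives

$$
\frac{w_{i-1}w_{i+1}}{w_i^2}\le1+\varepsilon_i. \tag{7}
$$

**Step 2: the binomial factor.** Let $b_i=i/(i+1)$. From $d_i=\binom mi e_i$ we get

$$
u_i=b_i\,b_{m-i}\,w_i\qquad(1\le i\le m-1). \tag{8}
$$

For every $i\ge2$,

$$
\frac{b_i^2}{b_{i-1}b_{i+1}}=\frac{i^3(i+2)}{(i-1)(i+1)^3}=1+\gamma_i .
$$

Together with (7) and (8), this proves the first inequality in (2). The second follows from

$$
\varepsilon_i<\theta_i<\gamma_i\quad(i\ge2),\qquad\text{where }\ \theta_i=\frac{15}{2i(2i+1)(2i+2)}. \tag{9}
$$

To verify (9), note that

$$
\frac{\varepsilon_i}{\theta_i}=\frac{14i}{4i^2+14i+12}<1,
\qquad
\frac{\theta_i}{\gamma_i}=\frac{15}{16}\cdot\frac{i^2-1}{i^2}\cdot\frac{4i^2+4i}{4i^2+4i+1}<1 .
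$$

This proves (2), and hence Theorem 1. ∎

**Remark.** Let $c_0,\dots,c_m$ be any positive log-convex sequence such that $c_{j+1}/c_j\le(2j+1)/(2m-j)$ for $0\le j<m$. Then (2) holds for the coefficients $d_i$ of the polynomial

$$
\sum_{j=0}^m\binom mj c_j(1+t)^{m-j}.
$$

Indeed, the formula for $e_i$ in (3) and parts (a) and (b) of the lemma are unchanged. The second equality in (5) becomes "$\ge$", which still gives the upper bound in (c). The proof above does not use the lower bound in (c).

## 4. Ratios of consecutive coefficients

Put $q_i=d_i/d_{i-1}$ for $1\le i\le m$. The following statement was conjectured by Zhao and first proved in [6, Theorem 1.2]. Our proof uses the lemma and the elementary relations (8) and (9). It does not depend on Theorem 1.

**Theorem 2.** *For every $m\ge3$,*

$$
\begin{aligned}
q_i^2&<q_{i-1}q_{i+1}&&\text{for }\ 2\le i\le\lfloor m/2\rfloor,\\
q_i^2&>q_{i-1}q_{i+1}&&\text{for }\ \lfloor m/2\rfloor+1\le i\le m-1.
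\end{aligned}
$$

*Proof.* Fix $i$ with $2\le i\le m-1$, and write $e_{i-1}/e_i=1+y$. The lemma with $p=i$ gives $0<y\le1/(2i)$. By (8),

$$
\frac{q_{i-1}q_{i+1}}{q_i^2}=\frac{u_i}{u_{i-1}}=\frac{\beta}{R},
$$

where

$$
\beta=\frac{1-(m-i+1)^{-2}}{1-i^{-2}},\qquad
R=\frac{w_{i-1}}{w_i}=\frac{e_{i-2}}{e_{i+1}(1+y)^3}.
$$

It remains to compare $R$ with $\beta$.

From now on take $p=i+1$ in the lemma. By (a), $e_{i+1}=x_0$ and $x_1+x_2=y(x_0+x_1)$. Put

$$
z=yx_0-x_1=x_2-yx_1=\frac{x_0x_2-x_1^2}{x_0+x_1}.
$$

Then $z\le x_2$, and $z\ge0$ by (b). By (a) again, $e_{i-2}=x_0+3y(x_0+x_1)+x_3$. Hence

$$
x_0(1+y)^3(R-1)=x_3-y\,(3z+y^2x_0)=x_3-y\bigl(x_2+(2+y)z\bigr),
$$

where the last step uses $y^2x_0=y(z+x_1)=yz+x_2-z$. It follows that

$$
x_3-y(3+y)x_2\ \le\ x_0(1+y)^3(R-1)\ <\ x_3. \tag{10}
$$

Suppose first that $2i\le m$. Multiplying the upper bounds in (c) for $k=0,1,2$ gives $x_3\le\theta_ix_0$. By (10), (9) and $m-i+1\ge i+1$,

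$$
R<1+\theta_i<1+\gamma_i=\frac{1-(i+1)^{-2}}{1-i^{-2}}\le\beta .
$$

Thus $q_i^2<q_{i-1}q_{i+1}$.

Suppose instead that $2i\ge m+1$. Then $m-i+1\le i$, so $\beta\le1$. The lower bound in (c) for $k=2$, together with $y\le1/(2i)\le1/4$, gives

$$
\frac{x_3}{x_2}\ge\frac5{m+i-1}>\frac5{3i}>\frac{13}{8i}\ge y(3+y).
$$

By (10), $R>1\ge\beta$. Thus $q_i^2>q_{i-1}q_{i+1}$. ∎

## References

1. H. Aravinda, *On two conjectures related to the Boros–Moll sequences*, arXiv:2609.10234 (2026).
2. G. Boros and V. H. Moll, *An integral hidden in Gradshteyn and Ryzhik*, J. Comput. Appl. Math. 106 (1999), 361–368.
3. W. Y. C. Chen, *The spt-function of Andrews*, in: Surveys in Combinatorics 2017, London Math. Soc. Lecture Note Ser. 440, Cambridge University Press, 2017, 141–203.
4. W. Y. C. Chen and C. C. Y. Gu, *The reverse ultra log-concavity of the Boros–Moll polynomials*, Proc. Amer. Math. Soc. 137 (2009), 3991–3998; arXiv:0809.0127.
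5. H. Davenport and G. Pólya, *On the product of two power series*, Canad. J. Math. 1 (1949), 1–5.
6. C. C. Y. Gu, Y. Liu and M. H. Y. Xie, *Inequalities for higher-order logarithmic differences of Boros–Moll coefficients*, arXiv:2610.25381 (2026).
7. M. H. Y. Xie and P. B. Zhang, *Infinite log-concavity of the Boros–Moll sequences*, arXiv:2609.20653 (2026).
8. M. H. Y. Xie, C. X. T. Zhang and P. B. Zhang, *A unified approach to infinite log-concavity of combinatorial sequences*, arXiv:2610.12237 (2026).
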